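\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,enumitem,lmodern,mathrsfs,mathtools,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\renewcommand*{\P}{\mathbb{P}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\e}{\mathrm{e}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\X}{\mathcal{X}}
\newcommand*{\K}{\mathcal{K}}
\newcommand*{\A}{\mathscr{A}}
\newcommand*{\V}{\mathsf{V}}
\newcommand*{\av}{\mathfrak{m}}
\newcommand*{\Hb}{\overline{H}}
\newcommand*{\Inv}{\overline{\mathscr{P}}_{\R}(\X)}
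\newcommand*{\Erg}{\overline{\mathscr{P}}_{\R}^{\mathrm{e}}(\X)}
\newcommand*{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\osc}{osc}

\title{The set of means of invariant measures\\ for stochastic conservation laws on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a viscous conservation law on the line driven by spatially homogeneous random kicks. Drivas, Dunlap, Graham, La, and Ryzhik constructed ergodic invariant measures for an unspecified unbounded set of means. Under their hypotheses, we classify the homogeneous invariant measures with a first moment, show that the set of ergodic means is closed, and prove that each ergodic measure attracts all homogeneous integrable data with its spatial average. We then show that \emph{every} mean occurs in two cases: for all admissible forcing, when the diffusivity is constant and the Hamiltonian is strictly convex and satisfies a mild growth condition; and for generic bounded forcing, when the diffusivity is arbitrary and the Hamiltonian is affine on no interval.
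\end{abstract}

\section{Introduction}

This paper concerns the long-time statistics of the equation
\begin{equation}\label{eq:u}
\partial_tu=\partial_x\big[\kappa(u)\partial_xu-H(u)+V(t,x)\big],\qquad x\in\R.
\end{equation}
The diffusivity $\kappa$ is uniformly elliptic. The Hamiltonian $H$ grows at most quadratically, and at least like $|u|^q$ for some $q\in(1,2]$. The noise $V$ consists of iid spatially homogeneous kicks at the integer times. Our standing hypotheses are those of Drivas, Dunlap, Graham, La, and Ryzhik \cite{DDGLR}, and we recall them in Section~\ref{sec:assu}.

Since \eqref{eq:u} conserves the spatial average, one expects a single, attracting, ergodic invariant measure for each mean $a\in\R$. For convex Hamiltonians this is part of the program of Bakhtin and Khanin \cite{BK18}. It has been confirmed for the Burgers equation, with and without viscosity \cite{BCK14,Bak16,BL19,DGR21,Li26}. For other $\kappa$ and $H$, the strongest result we know of is that of \cite{DDGLR}; see \cite{GL26} for a damped equation. It states that each mean carries at most one ergodic measure obeying certain moment bounds, and that such a measure exists for an unbounded set of means. The estimates there allow this set to be a sparse sequence, and they give no convergence to equilibrium.

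The obstacle to existence is phase separation: a solution of mean $a$ might split into ever longer regions with two other means. The same issue arises for attractive particle systems \cite{BGRS10}, for lattice polymers \cite{JRA20}, and for correctors in homogenization \cite{CS17}. In convex models it is tied to the differentiability of the shape function. Bakhtin and Dow \cite{BD25,BD26} proved differentiability for inviscid variational problems and for discrete-time polymers; see also \cite{BE26}, and \cite{OAI26,JRAS26} for recent results on the lattice. These works do not treat \eqref{eq:u}, which has no convex structure once $\kappa$ varies or $H$ is nonconvex.

To state our main result, we sample the solution just before each kick. This gives a Markov chain on a weighted space $\X$ of continuous functions. Let $\Inv$ be the set of its invariant probability measures that are also translation invariant, and let $\Erg$ be the set of extremal, or ergodic, elements. A random function $v$, or its law, is \emph{homogeneous} if the law is translation invariant, and \emph{integrable} if $\E|v(0)|<\infty$.

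\begin{thm}\label{thm:main}
There is a closed set $\A\subset\R$, unbounded above and below, such that $\Erg$ contains exactly one integrable measure $\nu_a$ of mean $a$ if $a\in\A$, and none if $a\notin\A$. The measure $\nu_a$ is the law of a global solution that is determined by the past kicks and attracts all homogeneous integrable data with spatial average $a$. Moreover, $\A=\R$ in each of the following cases.
\begin{enumerate}
\item The diffusivity is constant, $H$ is strictly convex, and either $q>\sqrt2$ or $H(u)\le C(1+|u|^q)$. No further condition is placed on $V$.
\item The Hamiltonian is affine on no interval, and the law of the kicks is Baire-generic among the homogeneous laws on a given ball of $W^{2,\infty}(\R)$. No further condition is placed on $\kappa$, and $H$ need not be convex.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} combines Theorems~\ref{thm:class}, \ref{thm:convex}, and~\ref{thm:generic} below. We do not prove that $\A=\R$ for every admissible triple $(\kappa,H,V)$, and that question remains open. We do identify the limit of the solution at any missing mean, and for bounded kicks we bound the gaps of $\A$ explicitly.
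\end{rem}

The proofs draw on several earlier ideas. The stability argument builds on the $L^1$ ordering method of \cite{DGR21,DDGLR}, and is a continuum relative of the coupling argument of \cite{MP95}. It yields an effective Hamiltonian $\Hb$ that is affine across each gap of $\A$, like the flux in \cite{BGRS10}. It then suffices to rule out affine pieces of $\Hb$. In case (i) we use the observation of Bakhtin and Dow that the noise is shear invariant even when the equation is not. We implement it with subsolutions rather than paths. In case (ii) we show that $\Hb$ depends continuously on the law of the noise, by a concentration argument in the spirit of \cite{AC18,GZ23}. We also show that it is analytic along segments of periodic laws, by the method that Peres \cite{Per91} used for Lyapunov exponents. Analyticity carries the nonlinearity of $H$ from zero noise to a dense set of laws.

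Section~\ref{sec:setting} contains the hypotheses and precise statements. Section~\ref{sec:tools} develops contraction and comparison principles, and Section~\ref{sec:stab} treats stability and classification. Cases (i) and (ii) occupy Sections~\ref{sec:convex} and~\ref{sec:generic}.

\section{Setting and main results}\label{sec:setting}

\subsection{Function spaces}

Let $\br x=\sqrt{4+x^2}$ and $\|f\|_\ell=\sup_x\br x^{-\ell}|f(x)|$. As in \cite{DDGLR}, $\X$ is the separable Fr\'echet space of continuous $f\colon\R\to\R$ with $\|f\|_\ell<\infty$ for all $\ell>2/(2+q)$. For a homogeneous integrable random $v\in\X$, we write
\[
\|v\|=\E|v(0)|,\qquad \av(v)=\lim_{L\to\pm\infty}\frac1L\int_0^Lv .
\]
By the ergodic theorem, the limit exists almost surely and in $L^1$, and $\E\av(v)=\E v(0)$.

\subsection{Assumptions}\label{sec:assu}

The following hypotheses, taken from \cite{DDGLR}, are in force throughout.

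\begin{assumption}[Diffusivity]
We have $\kappa\in\mathcal C^{\alpha_\kappa}(\R)\cap\mathcal C^{1,\beta_\kappa}_{\rm loc}$ for some $\alpha_\kappa\in(1/2,1)$ and $\beta_\kappa\in(0,1)$. Also, $\kappa_0\le\kappa\le\kappa_0^{-1}$ and $|\kappa'(u)|\le C_\kappa(1+|u|)$ for positive constants $\kappa_0,C_\kappa$.
\end{assumption}

\begin{assumption}[Hamiltonian]\label{assu:H}
We have $H\in\mathcal C^{1,\alpha_H}_{\rm loc}$ for some $\alpha_H\in(0,1)$. For some $q\in(1,2]$ and positive $\lambda,c_1,c_2,C_H$,
\[
c_1|u|^q-c_1^{-1}\le H(u)\le\lambda\kappa_0u^2+c_2,\qquad |H'(u)|\le C_H(1+|u|)^{q/2}.
\]
\end{assumption}

\begin{assumption}[Noise]\label{assu:V}
We have $V=\sum_{k\in\Z}\V_k(x)\delta(t-k)$, where the $\V_k$ are iid homogeneous random $\mathcal C^1$ functions. Almost surely $\|\V_0'\|_\ell<\infty$ for all $\ell>0$, and
\[
\E\Big[\V_0(0)^2+\V_0'(0)^2+\exp\Big(-\lambda\inf_{[0,1]}\V_0\Big)\Big]<\infty.
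\]
\end{assumption}

We set $m_V=\E\V_0(0)$ and $\K(u)=\int_0^u\kappa$.

\subsection{Invariant measures}

Let $\Psi_t$ be the time-$t$ map of \eqref{eq:u} with $V=0$. For integers $j\le n$, let $\Phi_{j,n}$ send $u(j-)$ to $u(n-)$, so that
\[
\Phi_{n,n+1}v=\Psi_1(v+\V_n').
\]
We call an initial condition at time $j-$ \emph{admissible} if it is homogeneous, integrable, and independent of $(\V_k)_{k\ge j}$. For pairs we require this jointly. The initial time is $0-$ unless we say otherwise. The solution with constant initial condition $a$ is denoted by $u^a$.

A homogeneous law $\nu$ lies in $\Inv$ if $\Phi_{0,1}v\sim\nu$ whenever $v\sim\nu$ is independent of $\V_0$. Define
\[
\A=\big\{a\in\R \mid \av=a\ \ \nu\text{-a.s. for some integrable }\nu\in\Inv\big\}.
\]
A \emph{gap} is a connected component of $\R\setminus\A$.

\subsection{Main results}

Our first result says that a solution remembers only its spatial average. It does not require $a\in\A$.

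\begin{thm}\label{thm:sync}
If $v$ is admissible and $\av(v)=a$ almost surely, then $\|\Phi_{0,n}v-\Phi_{0,n}a\|\to0$ as $n\to\infty$.
\end{thm}

From this we obtain a description of the long-time behavior at every mean.

\begin{thm}\label{thm:class}
\mbox{}
\begin{enumerate}
\item For $a\in\A$, there is exactly one integrable $\nu_a\in\Inv$ under which $\av=a$ almost surely. The $\nu_a$ are precisely the integrable elements of $\Erg$. Every integrable $\nu\in\Inv$ satisfies $\av\in\A$ almost surely and $\nu=\int\nu_{\av(v)}\,\nu(dv)$.
\item For $a\in\A$ and $n\in\Z$, there are $U_n^a\sim\nu_a$, measurable with respect to $(\V_k)_{k<n}$, such that $U^a_{n+1}=\Phi_{n,n+1}U^a_n$. They are nondecreasing in $a$. If $v$ is homogeneous, integrable, and independent of $V$, and $\av(v)=a$ almost surely, then
\[
\|\Phi_{j,n}v-U_n^a\|\to0\quad\text{as }n-j\to\infty.
\]
\item The set $\A$ is closed, and unbounded above and below.
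\item Suppose $a=(1-\theta)a_-+\theta a_+$ lies in a gap $(a_-,a_+)$. If $v$ is admissible and $\av(v)=a$ almost surely, then the finite-dimensional distributions of $\Phi_{0,n}v$ converge to those of
\begin{equation}\label{eq:mix}
\nu_a\coloneqq(1-\theta)\nu_{a_-}+\theta\nu_{a_+}.
\end{equation}
\item For every $a\in\R$, the solution $w$ started from $\nu_a$ satisfies
\[
\int_0^1\E\big[|H(w(s,0))|+(\partial_xw(s,0))^2\big]\,ds<\infty.
\]
\end{enumerate}
\end{thm}

The bounds in (v) are those of \cite[Theorem~2.2]{DDGLR}. They are hypotheses in the uniqueness theorem of that paper, whereas here they follow from the existence of a first moment.

We turn to existence for every mean. Let $H^*(s)=\sup_r[sr-H(r)]$. This function is $\mathcal C^1$ when $H$ is strictly convex.

\begin{thm}\label{thm:convex}
Suppose that $\kappa$ is constant, $H$ is strictly convex, and
\begin{equation}\label{eq:growth}
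(H^*)'(s)/H^*(s)\to0\quad\text{as }|s|\to\infty.
\end{equation}
Then $\A=\R$.
\end{thm}

\begin{rem}
Convexity gives $|H'(u)|\ge c|u|^{q-1}$ for large $|u|$, so $|(H^*)'(s)|\le C\br s^{1/(q-1)}$. If $H(u)\le C(1+|u|^p)$, then $H^*(s)\ge c|s|^{p/(p-1)}-C$. Thus \eqref{eq:growth} holds when $p/(p-1)>1/(q-1)$. This covers $p=q$. Assumption~\ref{assu:H} always permits $p=1+q/2$, so it also covers all $q>\sqrt2$.
\end{rem}

For $M>0$, let $\mathcal B_M$ be the set of $\phi\in\mathcal C^1(\R)$ with $|\phi|,|\phi'|,\operatorname{Lip}\phi'\le M$. It is compact under locally uniform convergence. Let $\mathscr V_M$ be the set of homogeneous laws on $\mathcal B_M$, with the weak topology. This is a compact metrizable space, and each of its elements satisfies Assumption~\ref{assu:V}.

\begin{thm}\label{thm:generic}
Suppose that $H$ is affine on no interval, and fix $M>0$. Then $\A=\R$ whenever $\Law\V_0$ lies in a certain dense $G_\delta$ subset of $\mathscr V_M$.
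\end{thm}

For the remaining laws we have an explicit constraint on the gaps.

\begin{prop}\label{prop:gaps}
Suppose that $\Law\V_0\in\mathscr V_M$ and $|\V_0|\le M_0$. Then, on any gap, $H$ differs from an affine function by at most $M_0$. In particular, if $H''\ge\mu>0$, no gap is longer than $4\sqrt{M_0/\mu}$.
\end{prop}

\section{Contraction and comparison}\label{sec:tools}

\subsection{Well-posedness and a priori bounds}

We take two facts from \cite{DDGLR}. The first collects Theorem~3.1, Propositions~3.3 and~3.9, and Corollary~3.11 there. The second collects Lemma~4.1, Proposition~4.2, and the weighted bound in the proof of Theorem~2.2.

\begin{prop}[\cite{DDGLR}]\label{prop:input}
\mbox{}
\begin{enumerate}
\item For $v\in\X$, the unforced equation has a unique solution $t\mapsto\Psi_tv$ in $\mathcal C([0,\infty);\X)$, and it is classical for $t>0$. Each $\Psi_t$ is continuous on $\X$. If $S\subset\X$ is bounded, then $\bigcup_{0\le t\le1}\Psi_tS$ is bounded. The set $\bigcup_{1/2\le t\le1}\Psi_tS$ is also locally uniformly H\"older, and hence relatively compact in $\X$.
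\item For $a\in\R$ and $\ell>2/(2+q)$,
\[
\sup_{t\ge1}\frac1t\int_0^t\E\big[|H(u^a(s,0))|+(\partial_xu^a(s,0))^2+\|u^a(s)\|_\ell^q\big]\,ds<\infty.
\]
\end{enumerate}
\end{prop}

In this section, only (ii) requires the constants $\lambda$ in Assumptions~\ref{assu:H} and~\ref{assu:V} to agree.

\subsection{Strict contraction}

Let $u$ and $\tilde u$ be solutions with the same kicks. Their difference $\eta=u-\tilde u$ is continuous across the kicks. Between kicks it solves
\begin{equation}\label{eq:eta}
\partial_t\eta=\partial_x^2(A\eta)-\partial_x(B\eta),\qquad A=\int_0^1\kappa(\tilde u+r\eta)\,dr,\quad B=\int_0^1H'(\tilde u+r\eta)\,dr.
\end{equation}
Here $\kappa_0\le A\le\kappa_0^{-1}$ and $|B|\le C_H(1+|u|+|\tilde u|)$. On $(0,1)\times\R$ we can write \eqref{eq:eta} as $\partial_t\eta=\partial_x(A\partial_x\eta+b\eta)$, where $b=\partial_xA-B$ is locally bounded. For $F(r)=\sqrt{r^2+\eps^2}$, Young's inequality gives
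\[
\partial_tF(\eta)-\partial_x\big[F'(\eta)(A\partial_x\eta+b\eta)\big]\le\frac{b^2}{4\kappa_0}F''(\eta)\eta^2\le\frac{b^2\eps}{4\kappa_0}.
\]
Letting $\eps\to0$, we see that
\begin{equation}\label{eq:D}
D\coloneqq\partial_x^2(A|\eta|)-\partial_x(B|\eta|)-\partial_t|\eta|
\end{equation}
is a nonnegative measure on $(0,1)\times\R$. In particular, $\eta_+$ is a subsolution of \eqref{eq:eta}. Testing against $\exp(-\br x^{1-\ell})$ with $2/(2+q)<\ell<1$ and using Gr\"onwall's inequality, as in \cite[Proposition~3.10]{DDGLR}, shows that $\Psi_t$ preserves order.

The next lemma is a version of the ordering argument of \cite{DGR21,DDGLR} that needs no moments of the flux.

\begin{lem}\label{lem:contract}
Let $(v,\tilde v)$ be a homogeneous integrable pair and let $t\in(0,1]$. Then $\Psi_tv$ is integrable, $\av(\Psi_tv)=\av(v)$ almost surely, and
\[
\|\Psi_tv-\Psi_t\tilde v\|\le\|v-\tilde v\|.
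\]
If equality holds, then almost surely either $v\le\tilde v$ on $\R$ or $v\ge\tilde v$ on $\R$.
\end{lem}

\begin{proof}
Here and below, fix a nonnegative $\zeta\in\mathcal C_c^\infty(\R)$ with $\int\zeta=1$. Let $\eta(s)=\Psi_sv-\Psi_s\tilde v$ and $\zeta_L=\zeta*\mathbf 1_{[0,L]}$. Testing \eqref{eq:D} against $\zeta_L$ gives
\begin{equation}\label{eq:balance}
\int|\eta(t)|\zeta_L+\int_{(0,t)\times\R}\zeta_L\,dD=\int|\eta(0)|\zeta_L+J(0)-J(L),
\end{equation}
where
\[
J(y)=\int_0^t\!\!\int_\R|\eta|\big[A\zeta'(x-y)+B\zeta(x-y)\big]\,dx\,ds.
\]
The process $J$ is finite and stationary, so $(J(0)-J(L))/L\to0$ in probability. Each of the other terms in \eqref{eq:balance} is the integral over $[0,L]$ of a nonnegative stationary process. We divide by $L$, apply the ergodic theorem, and only then take expectations. This yields
\[
\|\eta(t)\|+\E\int_{(0,t)\times\R}\zeta\,dD=\|\eta(0)\|.
\]
The inequality follows, and the choice $\tilde v=0$ gives integrability. With this choice, the same argument applied to \eqref{eq:eta} shows that $\av$ is conserved.

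In the case of equality, homogeneity implies that $D=0$ on $(0,t)\times\R$ almost surely. Then $\eta_+$ and $\eta_-$ are both nonnegative weak solutions of $\partial_tf=\partial_x(A\partial_xf+bf)$. If $\eta(0)$ took both signs, each would be positive somewhere at all small times. By the Harnack inequality \cite{AS67}, both would be positive everywhere at time $t/2$, which is impossible.
\end{proof}

Kicks do not change differences. They also preserve $\av$, because $(\V_k(L)-\V_k(0))/L\to0$ in probability. Hence, on admissible data, $\Phi_{0,n}$ conserves $\av$ and does not increase distances in $\|\cdot\|$. Since constants solve the unforced equation and $(|r|-k)_+=\frac12(|r-k|+|r+k|)-k$ for $k\ge0$, we also have
\begin{equation}\label{eq:UI}
\|(|\Psi_tv|-k)_+\|\le\|(|v|-k)_+\|.
\end{equation}

\subsection{The Hamilton--Jacobi equation}

A \emph{height} for a solution $u$ is a function $h$ with $\partial_xh=u$ such that
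\[
\partial_th=\partial_x\K(\partial_xh)-H(\partial_xh)\quad\text{for }t\notin\Z,\qquad h(k+)=h(k-)+\V_k.
\]
Given an antiderivative $h(0-)$ of $u(0-)$, we obtain a height by choosing the constants of integration so that
\begin{equation}\label{eq:hdef}
\int\zeta\,[h(t-)-h(0-)]=\sum_{0\le k<t}\int\zeta\V_k-\int_0^t\!\!\int\big[\zeta'\K(u)+\zeta H(u)\big].
\end{equation}
By default, $h(0-,0)=0$. For admissible data, $\E\K(u(s,x))$ is independent of $x$, and $\E u(s,x)$ is independent of $s$ and $x$. Therefore
\begin{equation}\label{eq:hmean}
\E h(n-,0)=nm_V-\int_0^n\E H(u(s,0))\,ds\in[-\infty,\infty).
\end{equation}
The difference $W$ of two heights with the same kicks has no jumps. It solves
\begin{equation}\label{eq:W}
\partial_tW=\partial_x(A\partial_xW)-B\partial_xW,
\end{equation}
with $A$ and $B$ as in \eqref{eq:eta}.

\begin{lem}\label{lem:comp}
Let $W$ and $\partial_xW$ be continuous and of polynomial growth on $[0,T]\times\R$. Suppose that $W$ is a classical subsolution of \eqref{eq:W} at non-integer times, where $\kappa_0\le A\le\kappa_0^{-1}$ and $|B|\le C\br x$. If $W(0)\le0$, then $W\le0$. For general $W(0)$ and bounded $B$,
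\begin{equation}\label{eq:energy}
\int W_+(T)^2\e^{-\br x}\le\exp\big(\kappa_0^{-1}(1+\sup B^2)T\big)\int W_+(0)^2\e^{-\br x}.
\end{equation}
\end{lem}

\begin{proof}
Let $\rho$ be either of the two weights below. We multiply by $2W_+\rho$, integrate by parts, and use Young's inequality. In the time-integrated sense,
\[
\frac d{dt}\int W_+^2\rho\le\int W_+^2\Big[\partial_t\rho+\kappa_0^{-1}\Big(\frac{(\partial_x\rho)^2}\rho+B^2\rho\Big)\Big].
\]
The weight $\rho=\e^{-\br x}$ gives \eqref{eq:energy}. For $\rho=\exp(-(1+Nt)\br x^2)$ with $N$ large, the bracket is nonpositive when $t\le1/N$. This proves the first claim up to time $1/N$, and we iterate.
\end{proof}

\section{Stability of spacetime-stationary solutions}\label{sec:stab}

\subsection{Loss of memory}

We start with a compactness statement for bounded data.

\begin{lem}\label{lem:KB}
Let $(v,\tilde v)$ be an admissible pair bounded by a deterministic constant. Then the laws
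\[
\frac1N\sum_{n=1}^N\Law(\Phi_{0,n}v,\Phi_{0,n}\tilde v)
\]
are tight on $\X^2$, and the values at $x=0$ are uniformly integrable. Every limit point as $N\to\infty$ is homogeneous, integrable, and invariant for the joint evolution.
\end{lem}

\begin{proof}
If $|v|\le b$, the solution $u$ started from $v$ lies between $u^{-b}$ and $u^b$. Let $\tau$ be independent and uniform on $\bigcup_{0\le n<N}(n,n+1/2)$. By Proposition~\ref{prop:input}(ii), $\E\|u(\tau)\|_\ell^q$ is bounded in $N$ for each $\ell>2/(2+q)$. Thus $u(\tau)$ lies in a fixed bounded subset of $\X$ with probability close to $1$. Now $u(\lceil\tau\rceil-)=\Psi_{\lceil\tau\rceil-\tau}u(\tau)$. So tightness follows from Proposition~\ref{prop:input}(i), and uniform integrability from \eqref{eq:UI}. The same applies to $\tilde v$. The joint chain is Feller, so the Krylov--Bogoliubov argument gives invariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sync}]
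We first simplify the initial condition. For $R>0$, let
\[
f(x)=-\frac1R\int_0^R(R-y)\big(v(x+y)-a\big)\,dy.
\]
Then $v-a-f'=R^{-1}\int_0^R(v(\cdot+y)-a)\,dy$, which tends to $0$ in $\|\cdot\|$ as $R\to\infty$. Replace $f$ by $k\tanh(f/k)$ with $k$ large, and then mollify at a small scale. These steps change $f'$ arbitrarily little in $\|\cdot\|$, and they make $f$ and $f'$ bounded. By contraction, we may therefore assume that $v=a+f'$ with $|f|,|f'|\le b$ for a deterministic $b$.

By Lemma~\ref{lem:comp}, the heights started from $ax+f(x)$ and $ax$ always differ by at most $b$. Hence $\eta_n=\Phi_{0,n}v-\Phi_{0,n}a$ satisfies
\begin{equation}\label{eq:bddint}
\Big|\int_0^L\eta_n\Big|\le2b\quad\text{for all }n,L.
\end{equation}
Let $(w,\tilde w)$ be distributed according to a limit point from Lemma~\ref{lem:KB} for the pair $(v,a)$, independently of $\V_0$. The sequence $\|\eta_n\|$ is nonincreasing, and by uniform integrability its limit is $\|w-\tilde w\|$. Invariance means that equality holds in Lemma~\ref{lem:contract} for $(w+\V_0',\tilde w+\V_0')$ and $t=1$. So $w-\tilde w$ almost surely does not change sign. The bound \eqref{eq:bddint} passes to the limit, and thus
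\[
L\|w-\tilde w\|=\E\Big|\int_0^L(w-\tilde w)\Big|\le2b.
\]
Since $L$ is arbitrary, $\|w-\tilde w\|=0$.
\end{proof}

\subsection{Classification of the invariant measures}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(i) Let $\nu\in\Inv$ be integrable with $\av=a$ almost surely. By Theorem~\ref{thm:sync}, its finite-dimensional distributions are the limits of those of $\Phi_{0,n}a$. This proves uniqueness. Any component in a convex decomposition of $\nu_a$ is again integrable with $\av=a$, so $\nu_a$ is extremal.

Now let $\nu\in\Inv$ be any integrable measure. The function $\av$ is translation invariant and conserved. Hence $g(\av)\nu$ is invariant under translations and under the dynamics, for every bounded Borel $g$. If $\nu$ is extremal, this forces $\av$ to be constant. In general, it shows that almost every conditional law $\nu(\,\cdot\mid\av=a)$ is invariant under the dynamics and under rational translations, and so by continuity under all translations. Almost all of these laws are integrable, so they equal $\nu_a$.

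(ii) By Kolmogorov's theorem, there is a stationary sequence $(U_n^a,\V_n)_{n\in\Z}$ such that $U^a_{n+1}=\Phi_{n,n+1}U^a_n$ and $U^a_n\sim\nu_a$ is independent of $(\V_k)_{k\ge n}$. By Theorem~\ref{thm:sync},
\[
\|U_n^a-\Phi_{j,n}a\|=\|\Phi_{j,n}U^a_j-\Phi_{j,n}a\|\to0\quad\text{as }n-j\to\infty.
\]
So $U_n^a$ is a function of $(\V_k)_{k<n}$, and all the $U^a$ are defined on the probability space of the noise. As limits of $\Phi_{j,n}a$, they are jointly homogeneous, jointly stationary in $n$, and ordered. The claim about $v$ follows from Theorem~\ref{thm:sync} and the triangle inequality.

(iii) Lemma~\ref{lem:KB} with $v=\tilde v=a$ gives an integrable element of $\Inv$ with mean $a$. By (i), $\A$ meets both $(-\infty,a]$ and $[a,\infty)$, for every $a$.

Next, let $a_i\in\A$ converge monotonically to $a$. Choose $b,b'\in\A$ with $b\le a_i\le b'$ for all $i$. Then $U_n^b\le U_n^{a_i}\le U_n^{b'}$. By Proposition~\ref{prop:input}(i), the monotone sequence $U_0^{a_i}=\Psi_1(U^{a_i}_{-1}+\V_{-1}')$ is almost surely relatively compact in $\X$. It therefore converges to some $U$, both in $\X$ and in $\|\cdot\|$. The Feller property gives $\Law U\in\Inv$. Since $\E|\av(U)-a_i|\le\|U-U_0^{a_i}\|$, we have $\av(U)=a$. Thus $a\in\A$.

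(iv) Consider the admissible initial condition
\begin{equation}\label{eq:va}
v^a=(1-\theta)U_0^{a_-}+\theta U_0^{a_+},
\end{equation}
and let $u_n=\Phi_{0,n}v^a$. We claim that
\begin{equation}\label{eq:sandwich}
U_n^{a_-}\le u_n\le U_n^{a_+}\quad\text{and}\quad\Law u_n\to\nu_a\text{ weakly on }\X.
\end{equation}
The inequalities follow from order preservation. They imply uniform integrability and, by Proposition~\ref{prop:input}(i), tightness. Suppose that $\Law u_n\to\nu$ along a subsequence. By Theorem~\ref{thm:sync},
\[
\|u_n-\Phi_{0,n}a\|\to0\quad\text{and}\quad\|u_{n+1}-\Phi_{1,n+1}a\|\to0.
\]
Since $\Phi_{0,n}a$ and $\Phi_{1,n+1}a$ have the same law, $\Law u_{n+1}\to\nu$ along the same subsequence. By the Feller property, $\nu\in\Inv$. Passing to a joint limit with $U_n^{a_\pm}$ shows that $a_-\le\av\le a_+$ holds $\nu$-almost surely. By (i), $\nu$ is a mixture of $\nu_{a_-}$ and $\nu_{a_+}$. Its mean is $a$, so it is given by \eqref{eq:mix}. This proves \eqref{eq:sandwich}, and Theorem~\ref{thm:sync} then gives the result for general $v$.

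(v) Let $u$ start from any admissible $v$ with $\av(v)=a$, and let $s\in(0,1)$. Then the finite-dimensional distributions of $u(n+s)$ converge to those of $w(s)$. Indeed, for $v=v^a$ this follows from \eqref{eq:sandwich} and the continuity of $\Psi_s$; for $a\in\A$ and $v=U^a_0$ it is trivial; and it extends to other $v$ by Theorem~\ref{thm:sync} and contraction. Since $H$ is bounded below, Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\int_0^1\E H(w(s,0))\,ds\le\liminf_{n\to\infty}\int_n^{n+1}\E H(u(s,0))\,ds.
\end{equation}
For $u=u^a$, the right side is finite by Proposition~\ref{prop:input}(ii). In the same way,
\[
\int_0^1\E\Big(\frac{w(s,\delta)-w(s,0)}\delta\Big)^2ds\le\liminf_{n\to\infty}\int_n^{n+1}\E(\partial_xu^a(s,0))^2\,ds<\infty.
\]
We conclude by letting $\delta\to0$.
\end{proof}

\subsection{The effective Hamiltonian}

When $a\in\A$, we set $a_\pm=a$ and $v^a=U_0^a$, so that \eqref{eq:sandwich} holds for all $a\in\R$. With $w$ the solution started from $\nu_a$, define
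\[
\Hb(a)=\int_0^1\E H(w(s,0))\,ds.
\]

\begin{lem}\label{lem:Hbar}
The function $\Hb$ is finite, and it is affine on the closure of each gap. If $v$ is admissible with $\av(v)=a$ almost surely, then its height satisfies
\[
\limsup_{n\to\infty}n^{-1}\E h(n-,0)\le m_V-\Hb(a).
\]
\end{lem}

\begin{proof}
The first statement follows from Theorem~\ref{thm:class}(v) and \eqref{eq:mix}. The second follows from \eqref{eq:hmean} and \eqref{eq:fatou}.
\end{proof}

\section{Existence for every mean: convex Hamiltonians}\label{sec:convex}

We now assume the hypotheses of Theorem~\ref{thm:convex}. Given a gap, we will shear the stationary solutions at its endpoints in opposite directions with a small speed $c$. This raises the growth rate of their average height by an amount of order $c$. We will see that a correction of size $o(c)$ turns the average into a subsolution, which is incompatible with $\Hb$ being affine.

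\subsection{A convexity inequality}

Adding a constant to $H$ changes neither \eqref{eq:u} nor \eqref{eq:growth}. So we may assume that $H(0)=-1$, and hence $H^*\ge1$. Choose $\gamma\ge\lambda$ and $C_0$ such that
\[
H_3(r)\coloneqq\gamma\kappa r^2+C_0\ge\tfrac12H(2r)\quad\text{for all }r.
\]
For $c>0$, let $H_1(r)=H(r)-cr$ and $H_2(r)=H(r)+cr$.

\begin{lem}\label{lem:ineq}
For small $c>0$ there is $\eps=\eps(c)\in[0,1)$, with $\eps(c)/c\to0$ as $c\to0$, such that for all $r_1,r_2,r_3\in\R$,
\[
H\Big(\frac{1-\eps}2(r_1+r_2)+\eps r_3\Big)\le\frac{1-\eps}2\big[H_1(r_1)+H_2(r_2)\big]+\eps H_3(r_3).
\]
\end{lem}

\begin{proof}
By \eqref{eq:growth}, $(\log H^*)'$ is bounded and uniformly continuous. Hence
\[
H^*(s\pm c)/H^*(s)=1\pm c(\log H^*)'(s)+o(c)
\]
uniformly in $s$, and so
\[
\eps\coloneqq\sup_s\frac{H^*(s+c)+H^*(s-c)-2H^*(s)}{H^*(s)}=o(c).
\]
For every $s$, the definition of $H^*$ gives
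\[
H_1(r_1)\ge sr_1-H^*(s+c),\quad H_2(r_2)\ge sr_2-H^*(s-c),\quad H_3(r_3)\ge sr_3-\tfrac12H^*(s).
\]
Let $r=\frac{1-\eps}2(r_1+r_2)+\eps r_3$. The right side of the claimed inequality is then at least
\[
sr-\big[(1-\eps)(1+\eps/2)+\eps/2\big]H^*(s)\ge sr-H^*(s).
\]
The supremum of the last expression over $s$ is $H(r)$.
\end{proof}

\subsection{An auxiliary Burgers solution}

The next bound is a variant of \cite[Lemma~4.7]{DDGLR}. We use a fractional moment because $\gamma$ may exceed $\lambda$.

\begin{lem}\label{lem:burgers}
Let $h_3$ be the height for the Hamiltonian $H_3$ with $h_3(0-)=0$. Then $\E h_3(n-,0)\ge-Cn$ for some constant $C$ and all $n$.
\end{lem}

\begin{proof}
The function $Z=\exp(-\gamma(h_3+C_0t))$ solves $\partial_tZ=\kappa\partial_x^2Z$ between kicks, and it is multiplied by $\e^{-\gamma\V_n}$ at time $n$. Since $h_3$ grows subquadratically, $Z$ evolves by convolution with the heat kernel. Thus $Z_n(i)=\sup_{[i,i+1]}Z(n-,\cdot)$ satisfies
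\[
Z_{n+1}(i)\le C\sum_{j\in\Z}\e^{-(i-j)^2/C}\exp\Big(-\gamma\inf_{[j,j+1]}\V_n\Big)Z_n(j).
\]
Let $\sigma=\lambda/\gamma\le1$. The subadditivity of $r\mapsto r^\sigma$, independence, and Assumption~\ref{assu:V} give $\E Z_{n+1}(0)^\sigma\le C\,\E Z_n(0)^\sigma$. Hence $\E\log Z(n-,0)\le Cn$ by Jensen's inequality.
\end{proof}

\subsection{Absence of gaps}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Suppose that $(a_-,a_+)$ is a gap, with midpoint $a$. Let $u_1$ and $u_2$ solve \eqref{eq:u} with Hamiltonians $H_1$ and $H_2$ and initial conditions $U_0^{a_+}$ and $U_0^{a_-}$, respectively. Let $h_1$ and $h_2$ be their heights.

The function $u_1(t,x-ct)$ solves \eqref{eq:u} with the original Hamiltonian and the kicks $\V_k(\cdot-ck)$. Because the kicks are independent and homogeneous, this sequence has the same law as $(\V_k)_{k\ge0}$, and it is still independent of $U_0^{a_+}$. So $u_1(t,0)$ has the same law as it does when $c=0$. The same reasoning applies to $u_2$. By \eqref{eq:hmean},
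\begin{equation}\label{eq:sheared}
\E h_1(n-,0)=n\big[m_V-\Hb(a_+)+ca_+\big],\qquad\E h_2(n-,0)=n\big[m_V-\Hb(a_-)-ca_-\big].
\end{equation}

With $\eps$ from Lemma~\ref{lem:ineq}, define
\[
g=\frac{1-\eps}2(h_1+h_2)+\eps h_3.
\]
The weights sum to $1$, so $g$ jumps by $\V_k$ at time $k$. Between kicks, Lemma~\ref{lem:ineq} gives $\partial_tg\le\kappa\partial_x^2g-H(\partial_xg)$. Let $h$ be the height for the original equation with $h(0-)=g(0-)$. Then $g\le h$ by Lemma~\ref{lem:comp}. The initial condition $\partial_xg(0-)$ is admissible and has average $(1-\eps)a$. Combining \eqref{eq:sheared} with Lemmas~\ref{lem:Hbar} and~\ref{lem:burgers}, we obtain
\[
(1-\eps)\Big[m_V-\frac{\Hb(a_+)+\Hb(a_-)}2+\frac c2(a_+-a_-)\Big]-C\eps\le m_V-\Hb\big((1-\eps)a\big).
\]
For small $c$ the point $(1-\eps)a$ lies in $[a_-,a_+]$, where $\Hb$ is affine. It follows that $c(a_+-a_-)\le C'\eps(c)$ with $C'$ independent of $c$. This contradicts $\eps(c)=o(c)$.
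\end{proof}

\section{Existence for every mean: generic forcing}\label{sec:generic}

We return to general $\kappa$ and $H$, and assume that $\pi=\Law\V_0\in\mathscr V_M$. We write $\Hb_\pi$ when the dependence on $\pi$ matters.

\subsection{The growth rate of the height}

We first identify $m_V-\Hb(a)$ as a growth rate, also when $a$ lies in a gap. Some care is needed because we do not know that $H(u)$ is uniformly integrable.

\begin{lem}\label{lem:speed}
Let $h$ be the height of the solution started from $v^a$, and let $\beta\in\R$. If $\P(h(n-,0)\le\beta n)\to1$ along some sequence $n\to\infty$, then $m_V-\Hb(a)\le\beta$. The same holds with both inequalities reversed.
\end{lem}

\begin{proof}
Fix $b>|a_-|+|a_+|$. Let $Y(f)=\inf_y\big[\int_0^yf+b\br y\big]\le2b$ and, with $u_n$ as in \eqref{eq:sandwich},
\[
Z_n=\inf_y\big[h(n-,y)+b\br y\big]=h(n-,0)+Y(u_n),\qquad\Delta_n=Z_{n+1}-Z_n.
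\]
By \eqref{eq:sandwich} and the ergodic theorem for $U_n^{a_\pm}$, the infimum is attained in $[-r,r]$ with probability tending to $1$ as $r\to\infty$, uniformly in $n$. Also, $h((n+1)-,0)-h(n-,0)$ is a continuous function of $(u_n,\V_n)\in\X\times\mathcal B_M$, by \eqref{eq:hdef} and Proposition~\ref{prop:input}(i). Hence $\Delta_n$ converges in law to
\[
\Delta=h_w(1-,0)+Y(\Phi_{0,1}w)-Y(w),
\]
where $w\sim\nu_a$ is independent of $\V_0$ and $h_w$ is the corresponding height.

For large $C$, the function $-b\br y-Ct$ is a subsolution of the unforced Hamilton--Jacobi equation. Since $h(n+,y)\ge Z_n-M-b\br y$, Lemma~\ref{lem:comp} gives $\Delta_n\ge-M-C$. The same bound holds for $\Delta$. The variable $h_w(1-,0)$ is integrable with mean $m_V-\Hb(a)$. Therefore $Y(\Phi_{0,1}w)-Y(w)$ has an integrable negative part. It is a difference of identically distributed variables, so it has mean zero: truncate both variables to $[-N,N]$, and apply monotone convergence to the positive and negative parts of the difference (cf.\ \cite[Lemma~D.1]{DGR21}). Thus $\E\Delta=m_V-\Hb(a)$.

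For any $N$,
\[
\frac1n\sum_{j=0}^{n-1}\min(\Delta_j,N)\le\frac{h(n-,0)+2b-Y(u_0)}n.
\]
The left side is bounded, and its mean tends to $\E\min(\Delta,N)$. So $\E\min(\Delta,N)\le\beta$, and we let $N\to\infty$. For the reversed inequalities, we argue in the same way with $\sup_y[h(n-,y)-b\br y]$.
\end{proof}

\subsection{Continuity in the law of the noise}

The next estimate uses independence in time, but no mixing in space.

\begin{prop}\label{prop:rate}
There is a constant $C$, depending only on $a$, $M$, $\kappa_0$, and $C_H$, such that for all $\pi\in\mathscr V_M$ and all integers $T\ge2$,
\begin{equation}\label{eq:rate}
\Big|\Hb_\pi(a)-\frac1T\int_0^T\E H(u^a(s,0))\,ds\Big|\le C\sqrt{\frac{\log T}T}.
\end{equation}
In particular, $\pi\mapsto\Hb_\pi(a)$ is continuous on $\mathscr V_M$.
\end{prop}

\begin{proof}
Let $\tilde h_k$ be the height started from $ax$ at time $kT-$, and set
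\[
\xi_k(x)=\tilde h_k((k+1)T-,x)-ax.
\]
The $\xi_k$ are iid and homogeneous. Order preservation gives $|\xi_k'|\le MT$. By \eqref{eq:hmean}, their mean is $\bar\xi=Tm_V-\int_0^T\E H(u^a(s,0))\,ds$. By Lemma~\ref{lem:comp}, changing one kick changes $\xi_k(x)$ by at most $2M$. The bounded differences inequality \cite{McD89} therefore gives
\begin{equation}\label{eq:conc}
\E\exp\big(\sigma(\xi_k(x)-\bar\xi)\big)\le\exp(\sigma^2M^2T/2)\quad\text{for all }\sigma\in\R.
\end{equation}

Let $h$ be the height of the solution started from $v^a$, and put $F_k(x)=h(kT-,x)-ax$. We claim that if $R=R_0T^3$ with $R_0\ge1$ large enough, then
\begin{equation}\label{eq:step}
F_{k+1}(x)\le\xi_k(x)+3+\sup_y\big[F_k(y)-|x-y|/R\big].
\end{equation}
The claim is pathwise, so by translation we may take $k=0$ and $x=0$. Let $S$ denote the supremum, which we may assume is finite. Choose $\psi\in\mathcal C^1$ with $|\psi'|\le1$ and
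\[
(|y|-R-1)_+\le\psi(y)\le(|y|-R)_+.
\]
Then $|y|/R\le2+\psi(y)$. By Lemma~\ref{lem:comp}, $h\le S+2+\hat h$, where $\hat h$ is the height started from $ay+\psi(y)$. Up to time $T-$, the slopes of $\hat h$ and $\tilde h_0$ are at most $|a|+1+MT$ in absolute value. So $W=\hat h-\tilde h_0$ solves \eqref{eq:W} with $|B|+|\partial_xW|\le CT$. By \eqref{eq:energy},
\[
\int W_+(T)^2\e^{-\br y}\le\e^{CT^3}\int\psi^2\e^{-|y|}\le4\e^{CT^3-R}.
\]
If $W(T,0)>1$, the slope bound makes the left side at least $1/(CT)$. This is impossible for large $R_0$, and \eqref{eq:step} follows.

Since $\av(v^a)=a$, the variable $S_0=\sup_y[F_0(y)-|y|/(2R)]$ is almost surely finite. Iterating \eqref{eq:step} bounds $F_k(0)$ by a supremum over paths $y_0,\dots,y_k$ with $y_k=0$. We use $|y_0|\le\sum_j|y_j-y_{j-1}|$, and round each $y_j$ to the grid $T^{-1}\Z$. This gives
\[
F_k(0)\le S_0+k(\bar\xi+M+4)+G_k,\qquad G_k=\sup\sum_{j=1}^k\Big[\xi_{j-1}(y_j)-\bar\xi-\frac{|y_j-y_{j-1}|}{2R}\Big],
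\]
where the supremum runs over grid paths with $y_k=0$. Take $\sigma=\sqrt{(\log T)/T}$. We bound the supremum of exponentials by their sum, and use independence and \eqref{eq:conc}:
\[
\E\e^{\sigma G_k}\le\Big(\e^{\sigma^2M^2T/2}\sum_{z\in T^{-1}\Z}\e^{-\sigma|z|/(2R)}\Big)^k\le\Big(T^{M^2/2}\Big(1+\frac{4RT}\sigma\Big)\Big)^k\le T^{Ck}.
\]
Thus $\P\big(G_k>(C+1)k\sqrt{T\log T}\big)\le T^{-k}$. Lemma~\ref{lem:speed}, along $n=kT$, now yields
\[
T\big(m_V-\Hb_\pi(a)\big)\le\bar\xi+C\sqrt{T\log T}.
\]
Comparing with the height started from $ay-\psi(y)$ proves \eqref{eq:step} for $-F_k$ and $-\xi_k$. The same argument then gives the matching lower bound, and hence \eqref{eq:rate}.

Finally, $\phi\mapsto\phi'$ is continuous from $\mathcal B_M$ to $\X$. So $\int_0^TH(u^a(s,0))\,ds$ is a bounded continuous function of $(\V_0,\dots,\V_{T-1})$, and its expectation is continuous in $\pi$. By \eqref{eq:rate}, $\pi\mapsto\Hb_\pi(a)$ is a uniform limit of continuous functions.
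\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gaps}]
Comparison with the unforced height $ax-tH(a)$ on each unit time interval gives $|\xi_0+TH(a)|\le M_0T$. By \eqref{eq:rate}, $|H-\Hb+m_V|\le M_0$ on $\R$. Since $\Hb$ is affine on each gap $(a_-,a_+)$, the first claim follows. If $H''\ge\mu$, comparing the values at the endpoints and the midpoint gives $\mu(a_+-a_-)^2/8\le2M_0$.
\end{proof}

\subsection{Analyticity for periodic noise}

For $p\in[0,1]$, let $\pi_p=p\pi+(1-p)\delta_0\in\mathscr V_M$. Under this law, each kick is kept with probability $p$ and deleted otherwise.

\begin{lem}\label{lem:analytic}
Suppose that $\pi\in\mathscr V_M$ is supported on $L$-periodic functions. Then, for each $a\in\R$, the map $p\mapsto\Hb_{\pi_p}(a)$ extends holomorphically to a complex neighborhood of $[0,1]$. Its value at $p=0$ is $H(a)$.
\end{lem}

\begin{proof}
First fix an arbitrary sequence of $L$-periodic kicks in $\mathcal B_M$. The constants below do not depend on this sequence. A solution started from the constant $a$ is $L$-periodic with average $a$. Between kicks,
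\[
\frac d{dt}\int_0^L(u-a)^2\le-2\kappa_0\int_0^L(\partial_xu)^2.
\]
By the Poincar\'e inequality, the $L^2(0,L)$ norm of $u-a$ shrinks by a fixed factor between consecutive kicks. A kick adds at most $M\sqrt L$ to it. So this norm stays bounded, and hence so does $\int_j^{j+1}\!\int_0^L(\partial_xu)^2$. Every interval $(j,j+1)$ thus contains a time at which $\sup|u-a|\le C$. By order preservation, $|u-a|\le C+M$ at all times.

Let $u^{(n)}$ start from $a$ just before time $-n$. For $n\ge1$, let $W$ be the difference of the heights of $u^{(n)}$ and $u^{(n-1)}$. For $t\ge1-n$, it is periodic, has oscillation at most $C$, and solves \eqref{eq:W} with $|B|\le C$. On $[j,j+1]$, the functions $W-\min W(j)$ and $\max W(j)-W$ are nonnegative solutions. One of them is at least $\frac12\osc W(j)$ at $(j+\frac12,0)$. By the Harnack inequality \cite{AS67} and periodicity, that function is at least a fixed multiple of $\osc W(j)$ everywhere at time $j+1$. Hence $\osc W(j+1)\le\vartheta\osc W(j)$ for a constant $\vartheta\in(0,1)$.

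Define $Q_n=L^{-1}\int_0^1\!\int_0^LH(u^{(n)})\,dx\,dt$. The range of $W(1)$ is contained in that of $W(0)$, so
\[
|Q_n-Q_{n-1}|=\Big|\frac1L\int_0^L[W(1)-W(0)]\Big|\le\osc W(0)\le C\vartheta^n.
\]
Now let the kicks have law $\pi_p$. Conditioning on which of $\V_{-n},\dots,\V_0$ are kept gives
\[
\E(Q_n-Q_{n-1})=\sum_{S\subset\{-n,\dots,0\}}p^{|S|}(1-p)^{n+1-|S|}c_{n,S},\qquad|c_{n,S}|\le C\vartheta^n,
\]
where $c_{n,S}$ does not depend on $p$. For complex $p$, this polynomial is bounded by $C\vartheta^n(|p|+|1-p|)^{n+1}$. So the polynomials $\E Q_n$ converge locally uniformly in the ellipse $|p|+|1-p|<\vartheta^{-1}$. For $p\in[0,1]$ we have $\E Q_n=\int_n^{n+1}\E H(u^a(s,0))\,ds$, so the limit is $\Hb_{\pi_p}(a)$ by \eqref{eq:rate}. When $p=0$, we have $u^a\equiv a$.
\end{proof}

\subsection{The category argument}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We first check that the laws with a deterministic period are dense in $\mathscr V_M$, following the classical construction of \cite{Par61}. For large $L$, let $\chi_L\colon\R\to[0,1]$ be smooth, supported in $[0,L]$, and equal to $1$ on $[\sqrt L,L-\sqrt L]$, with $|\chi_L'|+|\chi_L''|\le CL^{-1/2}$. Given $\phi\sim\pi\in\mathscr V_M$, the $L$-periodic extension of $(1+2CL^{-1/2})^{-1}\chi_L\phi$ lies in $\mathcal B_M$. Translate it by an independent uniform point of $[0,L]$. The resulting law is homogeneous, and it converges to $\pi$ as $L\to\infty$.

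For a nonempty open interval $I$, let
\[
\mathscr O_I=\{\pi\in\mathscr V_M\mid\Hb_\pi\text{ is not affine on }I\}.
\]
This set is open by Proposition~\ref{prop:rate}. To see that it is dense, choose $a_1,a_2\in I$ with $H(a_1)+H(a_2)\ne2H(\frac{a_1+a_2}2)$. Let $\pi$ have a deterministic period. By Lemma~\ref{lem:analytic}, the function
\[
p\mapsto\Hb_{\pi_p}(a_1)+\Hb_{\pi_p}(a_2)-2\Hb_{\pi_p}\Big(\frac{a_1+a_2}2\Big)
\]
is holomorphic near $[0,1]$ and nonzero at $p=0$. It thus has finitely many zeros in $[0,1]$. Letting $p\uparrow1$, we see that $\pi$ lies in the closure of $\mathscr O_I$. So $\mathscr O_I$ is dense.

By Baire's theorem, the intersection of the sets $\mathscr O_I$ over all $I$ with rational endpoints is a dense $G_\delta$. For $\pi$ in this intersection, $\Hb_\pi$ is affine on no interval. By Lemma~\ref{lem:Hbar}, the closed set $\A$ then has no gap, so $\A=\R$.
\end{proof}

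\end{document}
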